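\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\let\Re\relax \DeclareMathOperator{\Re}{Re}
\let\Im\relax \DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\est}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Spectral analysis of the wave equation with an absorbing boundary at the critical impedance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the wave equation with the boundary condition $\partial_\nu u+\gamma\partial_tu=0$ when $\gamma$ takes the critical value $1$. The associated spectral problem is then not elliptic with parameter in any direction of the left half-plane. For $\gamma\equiv1$ and every smooth bounded domain of dimension $d\ge2$, we prove that the generalized eigenfunctions are complete, that the eigenvalues obey the Weyl law, and that no solution disappears in finite time. All three statements are false in dimension one. The main step is a resolvent estimate with loss, which comes from the mean curvature of the boundary. The results also hold for variable $\gamma$ under an explicit non-resonance condition, and an example shows that this condition cannot be dropped. For bounded and exterior domains, we prove that the large eigenvalues near the negative axis are real and we find their asymptotic number.
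\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the spectrum of the wave equation with a perfectly matched dissipative boundary. The setting is as follows. Let $\Omega\subset\R^d$, $d\ge2$, be a connected open set with smooth compact boundary $\Gamma$, so that $\Omega$ is bounded or exterior. Let $\nu$ be the unit normal pointing out of $\Omega$, and let $\gamma\in C^\infty(\Gamma)$, $\gamma\ge0$. We consider
\begin{equation}\label{wave}
\partial_t^2u-\Delta u=0\ \text{ in }(0,\infty)\times\Omega,\qquad
\partial_\nu u+\gamma\,\partial_tu=0\ \text{ on }(0,\infty)\times\Gamma .
\end{equation}
The solutions of the form $e^{zt}u(x)$ are given by
\begin{equation}\label{eig}
(z^2-\Delta)u=0\ \text{ in }\Omega,\qquad \partial_\nu u+z\gamma u=0\ \text{ on }\Gamma .
\end{equation}
For $\Re z<0$, problem \eqref{eig} reduces to an equation on $\Gamma$ with principal symbol $\sqrt{z^2+|\xi|^2}+z\gamma(x)$. If $\gamma\ne1$ everywhere, this symbol does not vanish for non-real $z$, and the classical theory of Agmon~\cite{Ag62} is available. If $\gamma(x)=1$, it vanishes at $(x,0)$ for every $z$ with $\Re z<0$. This degeneracy has real effects. On an interval with $\gamma=1$, every solution becomes constant in finite time and $0$ is the only eigenvalue (compare \cite{CZ95}).

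Problem \eqref{wave} belongs to the dissipative scattering theory of Lax and Phillips~\cite{LP73}. Majda~\cite{Ma75} studied its \emph{disappearing solutions}, the non-zero solutions which vanish for large $t$. He excluded them for analytic data with $\gamma\ne1$, and showed that they can occur when the value $1$ is attained. For exterior domains, Majda~\cite{Ma76} and Petkov~\cite{Pe16} located the eigenvalues in the two cases $\gamma<1$ and $\gamma>1$. For $\gamma>1$, Petkov placed the eigenvalues near the negative axis within $O(|z|^{-\infty})$ of that axis, and in \cite{Pe22} he obtained a Weyl formula for them. For $\gamma\equiv1$ he showed that the exterior of a ball has no eigenvalue. To our knowledge, completeness and the distribution of the eigenvalues have remained open for general domains as soon as $\gamma$ takes the value $1$.

We settle these questions for $\gamma\equiv1$, with no assumption on the shape of $\Gamma$, and for generic $\gamma$. We obtain a polynomial bound on the resolvent (Theorem~\ref{th:res}). It yields completeness (Theorem~\ref{th:comp}), the absence of disappearing solutions (Theorem~\ref{th:dis}) and the Weyl law (Theorem~\ref{th:weyl}). We also count the real eigenvalues (Theorem~\ref{th:real}).

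The method is the one devised by Robbiano~\cite{Ro13} for interior transmission eigenvalues. One reduces to the boundary in the semi-classical regime, where the leading terms cancel. A lower order term then gives an estimate with loss, and this is enough to apply the Hilbert--Schmidt and Phragm\'en--Lindel\"of argument of \cite{Ag65} to a power of the resolvent. In \cite{Ro13} the lower order term is the contrast of the medium, which is assumed not to vanish on $\Gamma$. Here it is the mean curvature, which may change sign and vanish on open sets. The main new point is to obtain an estimate in spite of this (Lemma~\ref{lem:weight}).

The case $\gamma\equiv1$ is of particular interest because it is the first absorbing boundary condition of Engquist and Majda~\cite{EM77}, the usual impedance condition of computational acoustics. Our results say that it never absorbs a wave completely when $d\ge2$, and that its modes span the energy space.

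\subsection{Results}

On $\mathcal H=H^1(\Omega)\oplus L^2(\Omega)$ we define
$$
G(u,v)=(v,\Delta u),\qquad D(G)=\{(u,v)\in H^2(\Omega)\oplus H^1(\Omega),\ \partial_\nu u+\gamma v=0\text{ on }\Gamma\}.
$$
The operator $G-\frac12$ is maximal dissipative, and $e^{tG}$ solves \eqref{wave}. The eigenvalues of $G$ are the $z$ for which \eqref{eig} has a non-zero solution. We count them with algebraic multiplicity.

Let $\kappa=\kappa_1+\dots+\kappa_{d-1}$ be the sum of the principal curvatures of $\Gamma$, with the sign for which $\kappa>0$ when $\Omega$ is a ball. Let $\omega_k$ be the volume of the unit ball of $\R^k$. We make one of the two following assumptions.

\begin{itemize}
\item[(A)] $\gamma\equiv1$.
\item[(B)] At each point $x_0$ where $\gamma=1$ and $d\gamma=0$, the eigenvalues $-\mu_1,\dots,-\mu_{d-1}$ of the Hessian of $\gamma$ are non-zero. If moreover all the $\mu_j$ are positive, then
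\begin{equation}\label{nonres}
\kappa(x_0)\ne\sum_{j=1}^{d-1}(2k_j+1)\sqrt{\mu_j}\quad\text{for all }k_1,\dots,k_{d-1}\in\{0,1,2,\dots\}.
\end{equation}
\end{itemize}

\begin{remark}
Assumption (B) holds whenever $1$ is a regular value of $\gamma$. By Sard's theorem, for any $\gamma$ the function $s\gamma$ satisfies (B) for almost every $s>0$. Every constant satisfies (A) or (B). Discrete conditions like \eqref{nonres} are familiar for operators with double characteristics \cite{Gr70}.
\end{remark}

\begin{theorem}\label{th:res}
Assume (A) or (B), and let $0<\delta<1$. There exist $r_0$ and $C$ such that the following holds for $\Re z\le-\delta|z|$ and $|z|\ge r_0$. If $z\notin\R$, then $G-z$ is invertible and
$$
\|(G-z)^{-1}\|\le C\,\frac{|z|^7}{|\Im z|}.
$$
If $z\in\R$ is an eigenvalue, it is semisimple.
\end{theorem}

\begin{theorem}\label{th:comp}
Assume (A) or (B), and let $\Omega$ be bounded. Then the generalized eigenfunctions of $G$ span a dense subspace of $\mathcal H$.
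\end{theorem}

\begin{theorem}\label{th:dis}
Assume (A) or (B). Then $e^{tG}$ is injective for all $t>0$. If $\Omega$ is bounded and $\|e^{tG}U\|=O(e^{-at})$ for every $a>0$, then $U=0$.
\end{theorem}

For bounded $\Omega$, let $N(r)$ be the number of eigenvalues with $|z|\le r$.

\begin{theorem}\label{th:weyl}
Assume (A) or (B), and let $\Omega$ be bounded. Then $N(r)\sim2(2\pi)^{-d}\omega_d|\Omega|\,r^d$ as $r\to\infty$.
\end{theorem}

For $\Omega$ bounded or exterior, let $N_0(r)$ be the number of eigenvalues in $[-r,-1]$. By Theorem~\ref{th:res}, it differs by $O(1)$ from the number of eigenvalues in $\{\Re z\le-\delta|z|,\ 1\le|z|\le r\}$.

\begin{theorem}\label{th:real}
Under (A) we have
$$
N_0(r)=\frac{\omega_{d-1}}{(2\pi)^{d-1}}\,r^{\frac{d-1}2}\int_\Gamma\kappa_+^{\frac{d-1}2}\,dS+o(r^{\frac{d-1}2}),
$$
and $N_0$ is bounded if $\kappa\le0$. Under (B) we have
$$
N_0(r)=\frac{\omega_{d-1}}{(2\pi)^{d-1}}\,r^{d-1}\int_\Gamma(\gamma^2-1)_+^{\frac{d-1}2}\,dS+o(r^{d-1}),
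$$
and the remainder is $O(r^{d-2})$ if $1$ is a regular value of $\gamma$.
\end{theorem}

\begin{remark}
Let $\gamma\equiv1$. Every bounded domain has infinitely many real eigenvalues, since $\kappa>0$ somewhere. The exterior of an obstacle has infinitely many if and only if the obstacle is not mean convex. The second formula extends the one of \cite{Pe22} to dampings which cross the value $1$.
\end{remark}

The last result shows that \eqref{nonres} cannot be removed. It rests on a perfectly absorbed plane wave, in the spirit of \cite{Ma75}.

\begin{theorem}\label{th:ex}
For every bounded $\Omega$ there is a smooth $\gamma$, with $0<\gamma<1$ except for one non-degenerate maximum where $\gamma=1$, such that $e^{tG}$ is not injective for any $t>0$. The closed span of the generalized eigenfunctions then has infinite codimension.
\end{theorem}

\begin{remark}
Apart from (A), we do not treat degenerate critical points on the level $\gamma=1$. We do not claim that every failure of \eqref{nonres} destroys completeness. The exponent $7$ is not optimized.
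\end{remark}

\subsection{Outline}

Section~\ref{sec:bd} contains the main estimate, Proposition~\ref{prop:main}. We expand the Dirichlet-to-Neumann map in Subsection~\ref{sub:dn}, and we treat (A) and (B) in Subsections~\ref{sub:A} and~\ref{sub:B}. In Section~\ref{sec:res} we return to $\Omega$ and prove Theorem~\ref{th:res}. In Section~\ref{sec:spec} we deduce Theorems~\ref{th:comp} to~\ref{th:real}. Theorem~\ref{th:ex} is proved in Section~\ref{sec:ex}. The classical results that we use are stated in Appendix~\ref{app}.

\section{Estimates on the boundary}\label{sec:bd}

We put $w=-z$ and $\Sigma_\delta=\{w\in\C\setminus0,\ \Re w\ge\delta|w|\}$. In this section $w\in\Sigma_\delta$, $|w|$ is large, and constants may depend on $\delta$. We write $\est{\cdot,\cdot}$ for the inner product of $L^2(\Gamma)$ and $\|\cdot\|_s$ for the norm of $H^s(\Gamma)$, fixed in Subsection~\ref{sub:dn}.

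The form $a_w(u,\phi)=\int_\Omega(\nabla u\cdot\nabla\bar\phi+w^2u\bar\phi)\,dx$ satisfies
\begin{equation}\label{coer}
\Re\big(\bar w\,a_w(u,u)\big)=\Re w\,\big(\|\nabla u\|^2_{L^2}+|w|^2\|u\|^2_{L^2}\big).
\end{equation}
So for $\Re w>0$ and $f\in H^{1/2}(\Gamma)$ there is a unique $u=P(w)f\in H^1(\Omega)$ with $(w^2-\Delta)u=0$ and $u_{|\Gamma}=f$. We set
$$
\Lambda(w)f=\partial_\nu P(w)f,\qquad T(w)=\Lambda(w)-w\gamma .
$$
The operator $T(w):H^1(\Gamma)\to L^2(\Gamma)$ is holomorphic in $w$ and Fredholm of index zero, and $T(w)^*=T(\bar w)$. It has a kernel exactly when $-w$ is an eigenvalue.

If $F$ is holomorphic and real on the real axis, we write
$$
[F](w)=-\frac{\Im F(w)}{\Im w}\ \text{ for }w\notin\R,\qquad [F](w)=-F'(w)\ \text{ for }w\in\R .
$$
This is the mean of $-\Re F'$ on the segment from $\Re w$ to $w$. Cauchy's inequality gives
\begin{equation}\label{bracket}
|[F](w)|\le C|w|^{-1}\sup\{|F(w')|,\ w'\in\Sigma_{\delta/2},\ \delta|w|/2\le|w'|\le2|w|\}.
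\end{equation}
We define $Q_w(f)=[F](w)$ for $F(w)=\est{T(w)f,f}$. The aim of this section is the following statement.

\begin{proposition}\label{prop:main}
Assume (A) or (B). There is $r_0$ such that, for $w\in\Sigma_\delta$ with $|w|\ge r_0$,
$$
\|f\|_1=1\ \text{ and }\ \|T(w)f\|_0\le|w|^{-2}\quad\Longrightarrow\quad Q_w(f)>|w|^{-3}.
$$
\end{proposition}

\subsection{The Dirichlet-to-Neumann map}\label{sub:dn}

Approximations of $\Lambda(w)$ with a parameter are known, see for instance \cite{Vo18}. We need a remainder which is very small at low frequencies, so we give a direct proof.

Near $\Gamma$ we use the coordinates $(s,x)\mapsto x-s\nu(x)$, $0\le s\le s_0$. The volume element is $J\,ds\,dS$ with $J=\prod(1-s\kappa_j)$. We have
$$
J^{1/2}(-\Delta)J^{-1/2}=-\partial_s^2+A_s,
$$
where $A_s$ is a smooth family of second order differential operators on $\Gamma$. The operator $A=A_0$ equals $-\Delta_\Gamma+q$, with $q=\frac14\kappa^2-\frac12\sum\kappa_j^2$.

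Let $\alpha_j$ be the eigenvalues of $A$, and let $f_j$ be the coefficients of $f$ in an orthonormal basis of eigenfunctions. We put $\est{\alpha}=1+|\alpha|$ and $\|f\|_s^2=\sum\est{\alpha_j}^s|f_j|^2$. Let $\rho=(w^2+A)^{1/2}$, with eigenvalues $\rho_j$. Then
\begin{equation}\label{rho}
\Re\rho_j\asymp|\rho_j|\asymp|\rho_j+w|\asymp|w|+\est{\alpha_j}^{1/2},\qquad
\rho-w=\frac A{\rho+w}=\frac{A-(\rho-w)^2}{2w}.
\end{equation}
We also use the norm $|f|_w=\big\||\rho|^{-1/2}f\big\|_1\le C|w|^{-1/2}\|f\|_1$.

\begin{lemma}\label{lem:dn}
We have $\Lambda(w)=\rho-\kappa/2+R(w)$, where
\begin{equation}\label{R}
\|Rf\|_0+\|\rho Rf\|_{-1}\le C|w|^{-1}\|f\|_1,\qquad |\est{Rf,f}|\le C|w|^{-1}|f|_w^2 .
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $f$ and $\varphi$ to be finite sums of eigenfunctions. Let $\chi\in C_0^\infty([0,s_0))$ be equal to $1$ near $0$, and set $E(w)f=\chi(s)J^{-1/2}e^{-s\rho}f$. Then $\partial_\nu E(w)f=(\rho-\kappa/2)f$ and
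$$
(w^2-\Delta)E(w)f=J^{-1/2}\big(\chi(A_s-A)+2\chi'\rho-\chi''\big)e^{-s\rho}f .
$$
For $v\in H^1(\Omega)$ let $\|v\|_\tau^2=\int_0^{s_0}\|v(s,\cdot)\|_1^2\,ds\le C\|v\|_{H^1(\Omega)}^2$. The operator $A_s-A$ is $O(s)$ from $H^1(\Gamma)$ to $H^{-1}(\Gamma)$, and $\int_0^\infty s^2|e^{-s\rho_j}|^2ds\le C|\rho_j|^{-3}$. The terms with $\chi'$ and $\chi''$ are exponentially small in $|\rho_j|$. Hence
\begin{equation}\label{resid}
\Big|\int_\Omega\bar v\,(w^2-\Delta)E(w)f\,dx\Big|\le C\big\||\rho|^{-3/2}f\big\|_1\|v\|_\tau .
\end{equation}
Let $u=P(w)f$. Since $u-E(w)f\in H_0^1(\Omega)$, \eqref{coer} and \eqref{resid} bound its $H^1$ norm by $C\||\rho|^{-3/2}f\|_1$. Also $\|E(w)f\|_\tau\le C|f|_w$. Thus $\|u\|_\tau\le C|f|_w$. Green's formula gives
$$
\est{Rf,\varphi}=\int_\Omega u\;\overline{(\bar w^2-\Delta)E(\bar w)\varphi}\,dx .
$$
By \eqref{resid} again, $|\est{Rf,\varphi}|\le C|f|_w\||\rho|^{-3/2}\varphi\|_1$. With \eqref{rho}, this implies \eqref{R}.
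\end{proof}

We prove Proposition~\ref{prop:main} by contradiction. If it fails, there is a sequence of pairs $(w,f)$, whose index we omit, such that
\begin{equation}\label{contr}
|w|\to\infty,\qquad\|f\|_1=1,\qquad\|T(w)f\|_0\le|w|^{-2},\qquad Q_w(f)\le|w|^{-3}.
\end{equation}
We pass to subsequences freely. With $g=\gamma-1$ and $e=Tf-Rf$, Lemma~\ref{lem:dn} gives
\begin{equation}\label{eqf}
(\rho-w)f=wgf+\tfrac12\kappa f+e,\qquad\|e\|_0+\|\rho e\|_{-1}\le C/|w| .
\end{equation}

\subsection{Estimate when $\gamma\equiv1$}\label{sub:A}

Here $g=0$. We apply $\rho+w=2w+(\rho-w)$ to \eqref{eqf}. Since $|\rho_j-w|\le C\est{\alpha_j}/|w|$, we get
\begin{equation}\label{A1}
\|Af-w\kappa f\|_{-1}\le C/|w| .
\end{equation}
Next we compute $Q_w(f)$ from the last expression in \eqref{rho}. We have $[1/w]=|w|^{-2}$, and the term $\kappa/2$ does not contribute. We estimate the two other terms by \eqref{bracket} and \eqref{R}. This gives
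$$
2|w|^2Q_w(f)=\est{Af,f}+O\big(\|(\rho-w)f\|_0^2\big)+O(1/|w|).
$$
By \eqref{contr} and \eqref{eqf},
\begin{equation}\label{A2}
\est{Af,f}\le C\|\kappa f\|_0^2+C/|w| .
\end{equation}
A compact hypersurface of $\R^d$ is never minimal, so $\kappa$ does not vanish identically on any component of $\Gamma$. The next lemma therefore proves Proposition~\ref{prop:main} under (A).

\begin{lemma}\label{lem:weight}
Let $\kappa$ be a smooth real function which does not vanish identically on any component of $\Gamma$. There is no sequence with $|w|\to\infty$ and $\|f\|_1=1$ which satisfies \eqref{A1} and \eqref{A2}.
\end{lemma}

\begin{proof}
Let
$$
Z=\{\zeta\in H^1(\Gamma),\ \kappa\zeta=0\},\qquad Z_0=\{\phi\in Z,\ \est{A\phi,\zeta}=0\text{ for all }\zeta\in Z\}.
$$
On $Z_0$ we have $\est{A\phi,\phi}=0$, hence $\|\phi\|_1\le C\|\phi\|_0$. So $Z_0$ is finite dimensional. It need not be trivial, since $\Gamma$ may contain minimal pieces. Write $f=\phi+f'$, with $\phi\in Z_0$ and $f'$ orthogonal to $Z_0$ in $H^1$.

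\emph{First step: $\|f'\|_1\le C|w|^{-1/2}$.} By \eqref{A1},
\begin{equation}\label{A3}
\|\kappa f'\|_{-1}\le C/|w|,\qquad|\est{Af',\zeta}|\le C\|\zeta\|_1/|w|\quad\text{for }\zeta\in Z .
\end{equation}
Hence $\est{Af',f'}=\est{Af,f}+O(1/|w|)$. Since $\kappa f=\kappa f'$, \eqref{A2} gives
$$
\|f'\|_1^2\le C\|f'\|_0^2+C/|w| .
$$
Suppose that $|w|\|f'\|_1^2\to\infty$ along a subsequence. Then $f'/\|f'\|_1$ converges weakly in $H^1$ and strongly in $L^2$ to some $F\ne0$, which is orthogonal to $Z_0$. We also have $|w|\|f'\|_1\to\infty$, so \eqref{A3} shows that $F\in Z_0$. This is absurd.

It follows that $\phi\to\phi_0$ with $\phi_0\in Z_0$ and $\|\phi_0\|_1=1$.

\emph{Second step: $A\phi_0=0$ on all of $\Gamma$.} Let $\psi\in C^\infty(\Gamma)$, let $\chi\in C_0^\infty(\R)$ be equal to $1$ near $0$, and put $\psi_w=\chi(|w|^{1/2}\kappa)\psi$. The function $\psi-\psi_w$ is supported in the open set $\{\kappa\ne0\}$, where $\phi$ vanishes. Thus, by \eqref{A1} and the first step,
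\begin{align*}
|\est{A\phi,\psi}|=|\est{A\phi,\psi_w}|&\le|w|\,|\est{f',\kappa\psi_w}|+C\big(\|f'\|_1+|w|^{-1}\big)\|\psi_w\|_1\\
&\le C\big\||w|^{1/2}\kappa\,\chi(|w|^{1/2}\kappa)\big\|_0+C\big\|\chi'(|w|^{1/2}\kappa)\big\|_0+C|w|^{-1/2}.
\end{align*}
The two functions inside the norms are uniformly bounded. They vanish where $\kappa=0$, and at any other point they vanish for $|w|$ large. By dominated convergence, $\est{A\phi_0,\psi}=0$.

So $\phi_0$ solves $(-\Delta_\Gamma+q)\phi_0=0$ and vanishes on a non-empty open subset of each component of $\Gamma$. By unique continuation $\phi_0=0$, a contradiction.
\end{proof}

\subsection{Estimate for a variable damping}\label{sub:B}

We now assume (B). We show that $f$ has frequencies at most of order $|w|^{1/2}$, that it concentrates at the critical points of $\gamma$ on the level $1$, and that this contradicts \eqref{nonres}.

\begin{lemma}\label{lem:freq}
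If \eqref{contr} holds, then $\|f\|_1\le C|w|^{1/2}\|f\|_0$.
\end{lemma}

\begin{proof}
Let $F(w)=\est{T(w)f,f}$. By \eqref{contr}, $\Re F+\Re w\,[F]\le2|w|^{-2}$. The term $-w\gamma$ does not contribute to the left-hand side. From $\Re\rho_j\Im\rho_j=\Re w\Im w$ we get $[\rho_j]=-\Re w/\Re\rho_j$. Hence
$$
\Re\rho_j+\Re w\,[\rho_j]=\alpha_j\Big(1+\frac{\Re w}{\Re\rho_j}\Big)\Re\frac1{\rho_j+w}\ge c\,\frac{\est{\alpha_j}}{|\rho_j|}-C .
$$
The contribution of $R$ is $O(|w|^{-1}|f|_w^2)$, by \eqref{R} and \eqref{bracket}. Therefore $|f|_w^2\le C\|f\|_0^2+C|w|^{-2}$. By \eqref{eqf}, $1\le C\|\rho f\|_0\le C|w|\|f\|_0+C/|w|$, so $\|f\|_0\ge c/|w|$. We obtain $|f|_w\le C\|f\|_0$.

Let $M\ge1$, let $\Pi$ be the spectral projection of $A$ on $(M^2|w|^2,\infty)$, and let $f^\flat=f-\Pi f$. Then $\|f^\flat\|_1^2\le CM|w|\,|f|_w^2\le CM|w|\|f\|_0^2$. We apply $\Pi$ to $\rho f=w\gamma f+\frac12\kappa f+e$ and use $\|\Pi\varphi\|_0\le(M|w|)^{-1}\|\varphi\|_1$. This gives
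$$
\|\Pi f\|_1\le C|w|\|\Pi\gamma f\|_0+C\|f\|_0\le CM^{-1}\big(\|\Pi f\|_1+\|f^\flat\|_1\big)+C\|f\|_0,
$$
with $C$ independent of $M$. It remains to fix $M$ large.
\end{proof}

Let $\eps=|w|^{-1/2}$ and $F=f/\|f\|_0$. By Lemma~\ref{lem:freq} and \eqref{eqf},
\begin{equation}\label{eqF}
\|F\|_0=1,\qquad\eps\|F\|_1\le C,\qquad\big\|(\rho-w)F-wgF-\tfrac12\kappa F\big\|_0\le C\eps .
\end{equation}
Let $\mathcal C=\{\gamma=1,\ d\gamma=0\}$. By (B) this set is finite and $|g|+|\nabla g|\ge c\dist(\cdot,\mathcal C)$, where the distance is taken equal to $1$ if $\mathcal C$ is empty.

\begin{lemma}\label{lem:conc}
There is $K$ such that $\int_{\{\dist(x,\mathcal C)\ge K\eps\}}|F|^2dS\le1/2$ for $\eps$ small.
\end{lemma}

\begin{proof}
Let $B$ be the unit ball of $\R^{d-1}$, and let $C_0,\eta>0$. We claim that there is $K_0$ such that, if $\|\nabla^2V\|_{L^\infty(B)}\le C_0$ and $|V(0)|+|\nabla V(0)|\ge K_0$, then
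\begin{equation}\label{loc}
\|v\|_{L^2(B)}^2\le\eta\big(\|v\|_{H^1(B)}^2+\|Vv\|_{H^{-1}(B)}^2\big)\quad\text{for all }v\in H^1(B).
\end{equation}
If not, there are $V_n$ and $v_n$ with $K_n=|V_n(0)|+|\nabla V_n(0)|\to\infty$ and $\|v_n\|_{L^2}=1$, such that $v_n$ is bounded in $H^1$ and $V_nv_n$ is bounded in $H^{-1}$. Along a subsequence, $v_n\to v\ne0$ in $L^2(B)$, and $V_n/K_n$ converges uniformly to a non-zero affine function $\ell$. Then $\ell v=0$, which is impossible.

Since $|\rho_j-w|\le C\eps^2\est{\alpha_j}$, \eqref{eqF} implies
\begin{equation}\label{dual}
|\est{\eps^{-2}gF,\varphi}|\le C\big(\|\varphi\|_0+\eps\|\varphi\|_1\big).
\end{equation}
Cover $\{\dist(x,\mathcal C)\ge K\eps\}$ by geodesic balls of radius $\eps$, centered at points $x_k$ of this set, with bounded overlap. Rescale each of them to $B$ and put $V_k(y)=\eps^{-2}g(\exp_{x_k}\eps y)$. The second derivatives of $V_k$ are uniformly bounded, and $|V_k(0)|+|\nabla V_k(0)|\ge cK$. For $K\ge K_0/c$ we may apply \eqref{loc} in each ball. By the bounded overlap, the squares of the rescaled $H^1$ norms of $F$ have a bounded sum. Testing \eqref{dual} on sums of functions supported in the balls, we see that the same is true for the rescaled $H^{-1}$ norms of $\eps^{-2}gF$. So the integral is at most $C\eta$, and we take $\eta$ small.
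\end{proof}

If $\mathcal C$ is empty, this already contradicts $\|F\|_0=1$. Otherwise there is $x_0\in\mathcal C$ such that the functions $\eps^{(d-1)/2}F(\exp_{x_0}\eps y)$ converge in $L^2_{loc}$ to some non-zero $F_\infty\in L^2(\R^{d-1})$. We may assume that $w/|w|\to e^{i\theta}$, where $|\theta|<\pi/2$.

We test \eqref{eqF} on $\varphi_\eps(\exp_{x_0}\eps y)=\eps^{-(d-1)/2}\varphi(y)$, with $\varphi\in C_0^\infty(\R^{d-1})$. In \eqref{rho}, the term $(\rho-w)^2/2w$ contributes $O(|w|^{-3}\|\varphi_\eps\|_4)=O(1/|w|)$. In orthonormal coordinates which diagonalize the Hessian of $\gamma$, the limit equation is
\begin{equation}\label{model}
\Big(-\Delta_y+e^{2i\theta}\sum\mu_jy_j^2\Big)F_\infty=e^{i\theta}\kappa(x_0)F_\infty .
\end{equation}

Suppose first that $\theta=0$ and that some $\mu_j$ is negative. The operator in \eqref{model} is essentially self-adjoint on $C_0^\infty$, and it is a tensor sum of one-dimensional operators. One of them, $-\partial_{y_j}^2-|\mu_j|y_j^2$, has purely continuous spectrum. So the sum has no eigenvalue, a contradiction.

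In all other cases we put $\beta_j=e^{i\theta}\sqrt{\mu_j}$ if $\mu_j>0$, and $\beta_j=-i\,\mathrm{sgn}(\theta)e^{i\theta}\sqrt{|\mu_j|}$ if $\mu_j<0$. Then $\beta_j^2=e^{2i\theta}\mu_j$ and $\Re\beta_j>0$. The products of polynomials by $e^{-\sum\beta_jy_j^2/2}$ are dense in $L^2$. They are spanned by Hermite functions, which are eigenfunctions of the operator in \eqref{model} with eigenvalues $\sum(2k_j+1)\beta_j$. One of these has a non-zero bilinear pairing with $F_\infty$. Hence
$$
\kappa(x_0)=\sum(2k_j+1)e^{-i\theta}\beta_j
$$
for some integers $k_j\ge0$. The imaginary part shows that no $\mu_j$ is negative, and then \eqref{nonres} is violated. This completes the proof of Proposition~\ref{prop:main}. \hfill$\square$

\section{Estimate on the resolvent}\label{sec:res}

Let $\mathcal L(z)$ be the operator from $H^1(\Omega)$ to its antidual defined by the form
$$
\int_\Omega(\nabla u\cdot\nabla\bar\phi+z^2u\bar\phi)\,dx+z\int_\Gamma\gamma u\bar\phi\,dS .
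$$
The equation $(G-z)(u,v)=(f_1,f_2)$ is equivalent to
\begin{equation}\label{lin}
v=zu+f_1,\qquad\mathcal L(z)u=\ell,\qquad\ell(\phi)=-\int_\Omega(zf_1+f_2)\bar\phi\,dx-\int_\Gamma\gamma f_1\bar\phi\,dS .
\end{equation}
It follows that $(u_k,v_k)_k$ is a Jordan chain of $G$ at $z$ exactly when $v_k=zu_k+u_{k-1}$ and
\begin{equation}\label{chain}
\mathcal L(z)u_k+\mathcal L'(z)u_{k-1}+\tfrac12\mathcal L''(z)u_{k-2}=0,\qquad u_{-1}=u_{-2}=0 .
\end{equation}
So $G$ and the pencil $\mathcal L$ have the same eigenvalues, with the same multiplicities.

\begin{proof}[Proof of Theorem~\ref{th:res}]
Let $w=-z$ be non-real, and let $\|f\|_1=1$. By Proposition~\ref{prop:main}, either $\|Tf\|_0>|w|^{-2}$, or
$$
\|Tf\|_0\ge|\Im\est{Tf,f}|=|\Im w|\,Q_w(f)>|\Im w|\,|w|^{-3}.
$$
Since $T(w)$ has index zero, it is invertible, and its inverse is $O(|w|^3/|\Im w|)$ from $L^2(\Gamma)$ to $H^1(\Gamma)$. By duality and interpolation, the same bound holds from $H^{-1/2}(\Gamma)$ to $H^{1/2}(\Gamma)$.

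To solve $\mathcal L(z)u=\ell$, let $u_D\in H_0^1(\Omega)$ satisfy $a_w(u_D,\phi)=\ell(\phi)$ for all $\phi\in H_0^1(\Omega)$, and write $u=u_D+P(w)f$. The equation becomes $\est{T(w)f,\varphi}=\ell(P(\bar w)\varphi)$ for all $\varphi\in H^{1/2}(\Gamma)$. By \eqref{coer}, $\|u_D\|_{H^1}\le C\|\ell\|$ and $\|P(w)f\|_{H^1}\le C|w|\|f\|_{1/2}$. Thus
\begin{equation}\label{Linv}
\|\mathcal L(z)^{-1}\|\le C|z|^5/|\Im z| .
\end{equation}
The bound on $(G-z)^{-1}$ follows from \eqref{lin}.

Now let $z=-w$ be a real eigenvalue, and let $u_0=P(w)f$ be an eigenfunction. Since $\est{\Lambda'(w)f,f}=2w\|u_0\|_{L^2}^2$, we have
$$
(\mathcal L'(z)u_0)(u_0)=\int_\Gamma\gamma|f|^2dS-2w\|u_0\|_{L^2}^2=Q_w(f)>0
$$
by Proposition~\ref{prop:main}. As $\mathcal L(z)$ is Hermitian, the equation \eqref{chain} for $u_1$ would force this quantity to vanish. So $z$ is semisimple.
\end{proof}

\section{Spectral results}\label{sec:spec}

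\subsection{Completeness and disappearing solutions}

\begin{lemma}\label{lem:PL}
Let $U,U'\in\mathcal H$, and let $\Phi$ be an entire function of finite order which equals $((G-z)^{-1}U,U')_{\mathcal H}$ on the resolvent set of $G$. Then $\Phi=0$.
\end{lemma}

\begin{proof}
We have $\|(G-z)^{-1}\|\le(\Re z-\frac12)^{-1}$ for $\Re z>\frac12$. Together with Theorem~\ref{th:res}, this gives $\Phi(z)=O(|z|^6)$ at infinity on every ray, except possibly those of arguments $\pm\pi/2$ and $\pi$. Finitely many good rays cut the plane into sectors as narrow as we wish. By the Phragm\'en--Lindel\"of theorem, $\Phi$ is a polynomial. It tends to $0$ as $z\to+\infty$, so it vanishes.
\end{proof}

Let $\Omega$ be bounded. The operator $S=(G-1)^{-1}$ maps $\mathcal H$ into $H^2(\Omega)\oplus H^1(\Omega)$, so its singular values are $O(j^{-1/d})$. Hence $S^p$ is a Hilbert--Schmidt operator when $2p>d$. With $\lambda=z-1$,
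$$
(G-z)^{-1}=S\,(I+\lambda S+\dots+\lambda^{p-1}S^{p-1})\,(I-\lambda^pS^p)^{-1}.
$$
By (a) of Appendix~\ref{app}, a matrix element of the resolvent which is entire has finite order.

\begin{proof}[Proof of Theorem~\ref{th:comp}]
Let $U'$ be orthogonal to all the generalized eigenfunctions. At each pole, the singular part of the resolvent takes its values in the corresponding generalized eigenspace. So $((G-z)^{-1}U,U')_{\mathcal H}$ is entire for every $U$. By Lemma~\ref{lem:PL} it vanishes. Then $U'$ is orthogonal to $D(G)$, and $U'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dis}]
We argue as in \cite{LRT01}. Under either hypothesis on $U$, the function
$$
\Phi(z)=-\int_0^\infty e^{-zt}(e^{tG}U,U')_{\mathcal H}\,dt
$$
is entire and equals $((G-z)^{-1}U,U')_{\mathcal H}$ on the resolvent set. If $e^{t_0G}U=0$ for some $t_0$, it is of exponential type. If $\Omega$ is bounded, it has finite order by the preceding observation. In both cases Lemma~\ref{lem:PL} gives $\Phi=0$ for all $U'$. Hence $U=0$.
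\end{proof}

\subsection{The counting function}

We compare with the Neumann problem by means of determinants, as is done with the Dirichlet problem in \cite{PV17}. The loss in \eqref{Linv} only costs a logarithm.

\begin{proof}[Proof of Theorem~\ref{th:weyl}]
Equip $H^1(\Omega)$ with the norm $(\|\nabla u\|_{L^2}^2+r^2\|u\|_{L^2}^2)^{1/2}$. For this inner product, $\mathcal L(r\zeta)$ is represented by
$$
L(\zeta)=I+(\zeta^2-1)K+\zeta B,
$$
where $K$ and $B$ represent the forms $r^2\int_\Omega u\bar\phi$ and $r\int_\Gamma\gamma u\bar\phi$. The eigenvalues of $K$ are $r^2/(\lambda_j+r^2)$, where the $\lambda_j$ are the Neumann eigenvalues of $-\Delta$. So $K=K_1+K_2$, with $\|K_2\|\le1/20$ and $K_1$ of norm at most $1$ and rank $O(r^d)$.

The map $u\mapsto r^{1/2}u_{|\Gamma}$ is uniformly bounded into $L^2(\Gamma)$, and $u\mapsto u_{|\Gamma}$ is uniformly bounded into $H^{1/2}(\Gamma)$. We cut the trace of $u$ at the frequency $r^{1+1/d}$. This gives $B=B_1+B_2$, with $\|B_2\|\le Cr^{-1/(2d)}$ and $B_1$ of bounded norm and rank $O(r^{d-1/d})$.

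For $|\zeta|<2$ and $0\le t\le1$, let
$$
E_t=I+(\zeta^2-1)K_2+t\zeta B_2,\qquad L_t=E_t+(\zeta^2-1)K_1 .
$$
For $r$ large, $E_t^{-1}$ is uniformly bounded. The functions $D=\det(LE_1^{-1})$ and $D_0=\det(L_0E_0^{-1})$ are holomorphic in $\zeta$ and bounded by $e^{Cr^d}$. By (b) of Appendix~\ref{app}, the zeros of $D$ are the points $z/r$, where $z$ is an eigenvalue of $G$, with multiplicities. The zeros of $D_0$ are the points $\pm i\sqrt{\lambda_j}/r$.

Fix $\zeta$ outside the real and imaginary axes. Then $L_0^{-1}$ is bounded uniformly in $r$, and so is $L_t^{-1}$ for $r$ large. In particular $\log|D_0|=O(r^d)$. We write $D=\det(LL_1^{-1})\det(L_1E_1^{-1})$.

The operator $LL_1^{-1}$ is the identity plus an operator of rank $O(r^{d-1/d})$. It is bounded, and its inverse has polynomial growth in $r$, by \eqref{Linv} if $\Re\zeta<0$ and by coercivity if $\Re\zeta>0$. Hence $\log|\det(LL_1^{-1})|=O(r^{d-1/d}\log r)$. Next, $L_t^{-1}-E_t^{-1}$ has rank $O(r^d)$, so that
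$$
\partial_t\log\det(L_tE_t^{-1})=\tr\big(\zeta B_2(L_t^{-1}-E_t^{-1})\big)=O(r^{d-1/(2d)}).
$$
We conclude that $r^{-d}(\log|D|-\log|D_0|)\to0$ almost everywhere in $|\zeta|<2$.

By (c) of Appendix~\ref{app}, the subharmonic functions $r^{-d}\log|D|$ and $r^{-d}\log|D_0|$ are relatively compact in $L^1_{loc}$ as $r\to\infty$. So their difference tends to $0$ in $L^1_{loc}$. Taking Laplacians, the counting measures of the zeros of $D$ and $D_0$, divided by $r^d$, have the same weak limit. By the Weyl law for the $\lambda_j$, this limit gives the mass $2(2\pi)^{-d}\omega_d|\Omega|$ to the unit disc and no mass to the unit circle. The theorem follows.
\end{proof}

\subsection{The real eigenvalues}

We count the crossings of zero by the eigenvalues of a self-adjoint family, following \cite{SV97} and \cite{Pe22}. Under (A), the final count is a Weyl formula for the Robin Laplacian with a large parameter. For that operator the role of the mean curvature was found in \cite{PP16}, and such formulas are proved in \cite{KKR16}. We include the short argument.

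\begin{proof}[Proof of Theorem~\ref{th:real}]
For $r>0$, the operators $T(r)$ form an analytic family of self-adjoint operators with domain $H^1(\Gamma)$. They have compact resolvent and are bounded below, locally uniformly in $r$. Let $n(r)$ be the number of non-positive eigenvalues of $T(r)$. Suppose that an analytic branch of eigenvalues vanishes at $r\ge r_0$, with normalized eigenfunction $f$. Its derivative there is $-Q_r(f)$, which is negative by Proposition~\ref{prop:main}. So $n$ increases at $r$ by $\dim\ker T(r)$. By Theorem~\ref{th:res}, this is the multiplicity of the eigenvalue $-r$. Hence $N_0(r)=n(r)+O(1)$.

Assume (B), and let $h=1/r$. By \eqref{R}, $|\est{Rf,f}|\le Ch\est{\rho f,f}$. Since $q$ is bounded and the square root is operator monotone, $h\rho$ lies between the forms $(1\pm Ch^2)(1-h^2\Delta_\Gamma)^{1/2}$. Therefore $n(r)$ lies between the numbers of eigenvalues of
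$$
(1-h^2\Delta_\Gamma)^{1/2}-\gamma
$$
which are at most $-Ch$ and at most $Ch$. The principal symbol $\sqrt{1+|\xi|^2}-\gamma$ is non-positive on a set of volume $\omega_{d-1}\int_\Gamma(\gamma^2-1)_+^{(d-1)/2}dS$. It has $0$ as a regular value when $1$ is a regular value of $\gamma$. We conclude by (d) of Appendix~\ref{app}.

Assume (A), and let now $h=r^{-1/2}$. By \eqref{R} and \eqref{rho}, $2T(r)$ lies between the two forms
\begin{equation}\label{sand}
(1\pm C/r)\,2(\rho-r)-\kappa\pm Cr^{-2}.
\end{equation}
If $\kappa\le0$, the lower one is positive on the spectral subspace $A\ge C'$, for a fixed $C'$. So $n(r)$ is bounded in this case.

In general, let $\eta>0$. Since $2(\rho-r)\le A/r$, we have $2T(r)\le-(1+\eta)h^2\Delta_\Gamma-\kappa+\eta$ for $r$ large. For the converse, write $f=f^\flat+f^\sharp$ according to $A\le Mr$ and $A>Mr$. On the first subspace $2(\rho-r)=A/r+O(M^2/r)$, and on the second $2(\rho-r)\ge M/2$ for $r$ large. Moreover
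$$
\est{\kappa f,f}\le\est{\kappa f^\flat,f^\flat}+\eta\|f^\flat\|_0^2+C_\eta\|f^\sharp\|_0^2 .
$$
Taking $M$ large and then $r$ large in \eqref{sand}, we get
$$
2\est{T(r)f,f}\ge\est{(-h^2\Delta_\Gamma-\kappa-2\eta)f^\flat,f^\flat}+\|f^\sharp\|_0^2 .
$$
By the min-max principle, $n(r)$ lies between the numbers of non-positive eigenvalues of $-(1+\eta)h^2\Delta_\Gamma-\kappa+\eta$ and of $-h^2\Delta_\Gamma-\kappa-2\eta$. We apply (d) of Appendix~\ref{app} and let $\eta\to0$.
\end{proof}

\section{A case of incompleteness}\label{sec:ex}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
Let $x_0$ be a point of $\overline\Omega$ at maximal distance from the origin. Put $a=|x_0|$ and $e=x_0/a$. The function $x\cdot e$ attains its maximum $a$ on $\overline\Omega$ only at $x_0$, and all the $\kappa_j(x_0)$ are positive. Choose $\gamma=\nu\cdot e$ near $x_0$, and $0<\gamma<1$ on $\Gamma\setminus\{x_0\}$. The maximum at $x_0$ is non-degenerate, with $\mu_j=\kappa_j(x_0)^2$. Note that \eqref{nonres} fails for $k_1=\dots=k_{d-1}=0$.

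Let $\eta>0$ be so small that $\gamma=\nu\cdot e$ on $\Gamma\cap\{x\cdot e\ge a-\eta\}$. For $\psi\in C_0^\infty((a-\eta,a))$, set $u(t,x)=\psi(x\cdot e-t)$. For $t\ge0$ we have on $\Gamma$
$$
\partial_\nu u+\gamma\partial_tu=(\nu\cdot e-\gamma)\,\psi'(x\cdot e-t)=0 .
$$
So $u$ solves \eqref{wave}, and it vanishes in $\Omega$ for $t\ge\eta$. Since $\eta$ is arbitrarily small, the kernel of $e^{tG}$ is infinite dimensional for every $t>0$.

The bilinear form
$$
\mathcal B\big((u,v),(u',v')\big)=\int_\Omega(uv'+vu')\,dx+\int_\Gamma\gamma uu'\,dS
$$
is continuous and non-degenerate on $\mathcal H$. On $D(G)$ we have $\mathcal B(GU,U')=\int_\Omega(vv'-\nabla u\cdot\nabla u')\,dx$, which is symmetric. Hence $e^{tG}$ is symmetric for $\mathcal B$. It is also bijective on each generalized eigenspace. Therefore $\mathcal B(U,U')=0$ whenever $U\in\ker e^{tG}$ and $U'$ is a generalized eigenfunction. This gives infinitely many independent continuous linear forms which vanish on all the generalized eigenfunctions.
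\end{proof}

\appendix

\section{Classical results used in the proofs}\label{app}

\begin{itemize}
\item[(a)] \emph{Carleman's inequality} \cite[Section XI.6]{DS63}. Let $K$ be a Hilbert--Schmidt operator. Then $\det_2(I-\mu K)$ and $\det_2(I-\mu K)(I-\mu K)^{-1}$ are entire in $\mu$ and bounded by $Ce^{C|\mu|^2}$. Moreover, if a quotient of two entire functions of finite order is entire, it has finite order.

\item[(b)] \emph{Multiplicities} \cite{GS71}. Let $K(\zeta)$ be a holomorphic family of trace class operators, with $I+K(\zeta)$ invertible at some point. The order of a zero of $\det(I+K(\zeta))$ is the algebraic multiplicity defined by the Jordan chains of $I+K(\zeta)$. This multiplicity is unchanged under multiplication by a holomorphic invertible factor.

\item[(c)] \emph{Subharmonic functions} \cite[Theorem 4.1.9]{Ho83}. Consider a sequence of subharmonic functions on a disc which is uniformly bounded above. Either it tends to $-\infty$ locally uniformly, or it has a subsequence which converges in $L^1_{loc}$.

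\item[(d)] \emph{The semi-classical Weyl law} (see \cite[Chapters 9 and 10]{DS99}). Let $W$ be a smooth real function on $\Gamma$. Let $P_h$ be $-h^2\Delta_\Gamma-W$ or $(1-h^2\Delta_\Gamma)^{1/2}-W$, with principal symbol $p$. For each $E$, the number of eigenvalues of $P_h$ which are at most $E$ is
$$
(2\pi h)^{1-d}\big(\mathrm{vol}\{p\le E\}+o(1)\big).
$$
The error $o(1)$ is $O(h)$, uniformly for $E$ near a regular value of $p$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Ag62} Agmon S., On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems. Comm. Pure Appl. Math. \textbf{15} (1962) 119--147.

\bibitem{Ag65} Agmon S., Lectures on elliptic boundary value problems. Van Nostrand, 1965.

\bibitem{CZ95} Cox S., Zuazua E., The rate at which energy decays in a string damped at one end. Indiana Univ. Math. J. \textbf{44} (1995) 545--573.

\bibitem{DS99} Dimassi M., Sj\"ostrand J., Spectral asymptotics in the semi-classical limit. Cambridge University Press, 1999.

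\bibitem{DS63} Dunford N., Schwartz J. T., Linear operators, Part II. Interscience, 1963.

\bibitem{EM77} Engquist B., Majda A., Absorbing boundary conditions for the numerical simulation of waves. Math. Comp. \textbf{31} (1977) 629--651.

\bibitem{GS71} Gohberg I. C., Sigal E. I., An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e. Math. USSR Sb. \textbf{13} (1971) 603--625.

\bibitem{Gr70} Gru\v sin V. V., On a class of hypoelliptic operators. Math. USSR Sb. \textbf{12} (1970) 458--476.

\bibitem{Ho83} H\"ormander L., The analysis of linear partial differential operators, Vol. I. Springer, 1983.

\bibitem{KKR16} Kachmar A., Keraval P., Raymond N., Weyl formulae for the Robin Laplacian in the semiclassical limit. Confluentes Math. \textbf{8} (2016) 39--57.

\bibitem{LRT01} Lasiecka I., Renardy M., Triggiani R., Backward uniqueness for thermoelastic plates with rotational forces. Semigroup Forum \textbf{62} (2001) 217--245.

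\bibitem{LP73} Lax P. D., Phillips R. S., Scattering theory for dissipative hyperbolic systems. J. Funct. Anal. \textbf{14} (1973) 172--235.

\bibitem{Ma75} Majda A., Disappearing solutions for the dissipative wave equation. Indiana Univ. Math. J. \textbf{24} (1975) 1119--1133.

\bibitem{Ma76} Majda A., The location of the spectrum for the dissipative acoustic operator. Indiana Univ. Math. J. \textbf{25} (1976) 973--987.

\bibitem{PP16} Pankrashkin K., Popoff N., An effective Hamiltonian for the eigenvalue asymptotics of the Robin Laplacian with a large parameter. J. Math. Pures Appl. \textbf{106} (2016) 615--650.

\bibitem{Pe16} Petkov V., Location of eigenvalues for the wave equation with dissipative boundary conditions. Inverse Probl. Imaging \textbf{10} (2016) 1111--1139.

\bibitem{Pe22} Petkov V., Weyl formula for the eigenvalues of the dissipative acoustic operator. Res. Math. Sci. \textbf{9} (2022), Paper 5.

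\bibitem{PV17} Petkov V., Vodev G., Asymptotics of the number of the interior transmission eigenvalues. J. Spectr. Theory \textbf{7} (2017) 1--31.

\bibitem{Ro13} Robbiano L., Spectral analysis on interior transmission eigenvalues. arXiv:1302.4851 (2013).

\bibitem{SV97} Sj\"ostrand J., Vodev G., Asymptotics of the number of Rayleigh resonances. Math. Ann. \textbf{309} (1997) 287--306.

\bibitem{Vo18} Vodev G., High-frequency approximation of the interior Dirichlet-to-Neumann map and applications to the transmission eigenvalues. Anal. PDE \textbf{11} (2018) 213--236.

\end{thebibliography}
\end{document}
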